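\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\links}{\mathit{links}}
\newcommand{\jump}{\mathit{jump}}

\title{\textbf{The Price of Not Knowing the Graph:\\ Instance-Optimal Local PageRank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many queries does it take to compare a few nodes by PageRank in the graph one actually has, rather than in the worst graph of its size? We answer this question for Monte Carlo algorithms that can fetch the neighbours of a node or jump to a random node, and that must approximate either the scores of the targets or the gaps between them. The least cost of an algorithm tailored to the instance equals, within constant factors, the value of an explicit fractional covering problem. A single algorithm comes within a factor $O(\log^2 n)$ of this cost, for any number of targets, and every algorithm loses a factor $\Omega(\log^2 n)$ on some instance. For gaps, the upper bound assumes that the targets are not tied. The results hold on all directed graphs when the size $n$ is known approximately, with room for a few more nodes, and on all sparse graphs when it is known exactly. The loss becomes $\Omega(\sqrt n)$ on dense graphs of exactly known size, and also when only the order of the targets is required. Finally, although ranking and scoring are equally hard in the worst case, on some graphs our algorithm ranks two nodes with $O(\log^2 n)$ queries while approximating either score takes $\Omega(n^{2/3})$.
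\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose a large graph is available only through a server that lists the parents and children of a node, or supplies a random node, and that one wants to know how some target nodes compare in PageRank. In the worst case this takes about $n^{2/3}$ queries~\cite{BPP16,BPP18}. Yet on many graphs a handful of queries is enough, and the worst case does not tell which graphs these are or how to take advantage of them. For algorithms that never err, Bressan, Peserico and Pretto~\cite{BPP16} described the cost of each instance through its \emph{ranking subgraphs}. They also showed that Monte Carlo algorithms, the only ones that can be sublinear in the worst case, escape that description. What determines the Monte Carlo cost of an instance, and can one achieve it without knowing the graph in advance?

We answer both questions for the problem of approximating the scores of the targets, and for the problem of ranking the targets and approximating the gaps between them. Call a \emph{lever} a node, together with some of its children, such that cutting the arcs to those children leaves the node with a strong influence on the answer. We prove that an algorithm must query every lever with constant probability, and that this is essentially all it must do. The cost of an instance is thus a fractional covering number. We then give an algorithm, CoverRank, that learns a cover while it explores the graph, and pays $O(\log^2 n)$ times as much as the best algorithm designed for that very instance. A matching lower bound shows that $\Theta(\log^2 n)$ is the exact price of not knowing the graph.

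Two obstacles stand in the way. First, a query lists the parents of a node but not their outdegrees, so it does not tell which parents matter. The cheapest way to dismiss them may be to query a few of their common children, which need not even be ancestors of a target. Second, contributions to two targets can cancel. An optimal algorithm must then leave unexplored a region that weighs heavily on both scores, even when the cancellation happens along paths it has not seen.

\paragraph{Motivations and Related Work.}
Chen et al.~\cite{CGS04} introduced the local approximation of PageRank. Bar-Yossef and Mashiach~\cite{BM08} proved the first lower bounds in the link server model, and raised the question of whether ranking is easier than scoring. The ranking problem was formalized in~\cite{BP11}. With random jumps, both problems need $\Omega(n^{2/3})$ queries in the worst case~\cite{BPP16}, and $\tilde O(n^{2/3})$ queries suffice~\cite{BPP18}. These are the best bounds we know of for Monte Carlo algorithms in this model.

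More is known in the \emph{arc model}, where a query returns one degree or one arc. There the worst case was settled by Wang et al.~\cite{WWWY24} and Thorup et al.~\cite{TWWY26}. The work closest to ours is that of Thorup and Wang~\cite{TW25}. They prove that bidirectional estimation of a single score is instance-optimal, in the sense of~\cite{FLN03} and within polylogarithmic factors, on all graphs with few nodes of degree close to $n$. Bertram et al.~\cite{BJTWY26} obtain instance optimality for single-pair Personalized PageRank when $n$ is unknown or the graph is sparse, and rule it out in general when $n$ is known. Both papers bound running time, while we count only queries. Neither of our two obstacles arises in their setting, where outdegrees are revealed at the same cost as parents and all contributions are nonnegative. Indeed, the complexity found in~\cite{TW25} is a function of the contributions and degrees of the target's ancestors, and we show that no such function describes the link server model. Our technique also applies to the arc model, where it extends instance optimality from one score to the gaps between any number of targets.

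We borrow several tools. Correcting a backward estimate with random walks is due to Lofgren et al.~\cite{LBG16}, building on the invariant of Andersen et al.~\cite{ABC08}. Hiding PageRank mass behind an unqueried node is the usual route to lower bounds~\cite{BPP16,TW25}. The link between randomized verification and fractional covering underlies Aaronson's randomized certificate complexity~\cite{Aar08}. Our exploration doubles weights as in Clarkson's algorithm~\cite{Cla95} and in online set cover~\cite{AAABN09}. Our hardest instances arrange covering problems along a binary tree, as do lower bounds for online set cover~\cite{Kor04,Lev26}.

\paragraph{Organization of the Paper.}
Section~\ref{sec:pr} recalls PageRank. Section~\ref{sec:model} defines the problems and states the main theorem. Section~\ref{sec:cost} characterizes the cost of an instance, Section~\ref{sec:alg} presents CoverRank, and Section~\ref{sec:limits} shows that its guarantees cannot be improved. Proofs are in the Appendix.

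\section{PageRank}
\label{sec:pr}
Let $G$ be a directed graph on a set $V$ of $n$ nodes, possibly with self-loops but without parallel arcs. We write $\ch(x)$ for the set of children of $x$ and $\out(x)$ for its size. We write $\avg(f,D)$ for the average of a function $f$ over a set $D$, with $\avg(f,\emptyset)=0$, and $f(D)$ for its sum. Let $A$ be the matrix with $(Af)(x)=\avg(f,\ch(x))$. For a damping factor $\alpha\in(0,1)$, the score of $v$ is
\[
P(v)=\frac{1-\alpha}{n}\sum_{x\in V}\sum_{i\ge0}\alpha^iA^i(x,v)\;\ge\;\frac{1-\alpha}{n}.
\]
As in~\cite{BPP16}, walks die at childless nodes; the usual correction for such nodes multiplies all scores by a common factor. A \emph{sample} is drawn by starting at a random node and, at each step, stopping with probability $1-\alpha$ and otherwise moving to a random child~\cite{ALNO07}. It equals $v$ with probability $P(v)$, and equals $\bot$ if the walk dies. All our functions vanish at $\bot$.

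For $b\colon V\to\mathbb R$ let $\Phi_b=\sum_v b(v)P(v)$. The \emph{influence} $g_b$ is the unique solution of $g_b=(1-\alpha)b+\alpha Ag_b$, and it satisfies $\Phi_b=g_b(V)/n$. The \emph{residual} of a function $f$ is $\rho=(1-\alpha)b+\alpha Af-f=(I-\alpha A)(g_b-f)$. Inverting $I-\alpha A$, and then averaging over $V$, gives
\begin{align}
g_b-f&=\sum_{i\ge0}\alpha^iA^i\rho, \label{eq:point}\\
\Phi_b&=\frac{f(V)}{n}+\frac1{1-\alpha}\sum_{x\in V}P(x)\rho(x). \label{eq:total}
\end{align}

\section{Graph Exploration, Problems, and Instance Optimality}
\label{sec:model}

\subsection{The Exploration Model}
The query $\links(x)$ returns the parents and the children of $x$, and $\jump()$ returns a uniformly random node. The \emph{cost} of an algorithm on an instance is its expected number of queries. We assume that every algorithm begins by querying its targets.

Node IDs come from an infinite set. Our general-purpose algorithms query only nodes they have discovered, as~\cite{BPP16} requires. Their competitors may query any ID, and are told when it does not exist.

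\subsection{Scores, Gaps, and Orders}
We are given $k$ targets, an accuracy $\epsilon\in(0,1/2]$, and a family $\B$ of at most $k^2$ nonzero functions supported on the targets. The goal is to output, for all $b\in\B$, a value within $\epsilon|\Phi_b|$ of $\Phi_b$. Two families are of main interest:
\begin{itemize}
\item in \emph{scoring}, $\B$ contains the indicator $\one_v$ of each target $v$;
\item in \emph{gap ranking}, $\B$ contains $\one_u-\one_v$ for each pair of distinct targets, so the output gives the ranking together with the margins by which it holds.
\end{itemize}
The \emph{condition number} of the instance is $\kappa=\max_{b\in\B}\Phi_{|b|}/|\Phi_b|$, and statements about cost assume it is finite. For scoring, $\kappa=1$. For gap ranking, $\kappa\le3/\epsilon$ whenever the targets are \emph{$\epsilon$-separated}, that is, when any two of their scores differ by a factor at least $1+\epsilon$. The problem of~\cite{BP11,BPP16} asks only for the order of $\epsilon$-separated targets. We call it \emph{order ranking} and return to it in Subsection~\ref{sub:hyp}.

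\subsection{What the Algorithms Know}
Algorithms receive a number $\tilde n$, and a graph is \emph{admissible} if $\tilde n\le n\le(1+\nu)\tilde n$. Here $\nu\in[0,\epsilon^2/500]$ is a constant, and $\nu=0$ means that $n$ is known exactly. An algorithm is \emph{correct} if it succeeds with probability at least $2/3$ on every admissible input. For a given instance, $\OPT$ is the infimum of the costs of all correct algorithms on it. The competitor may thus have the entire graph built in, provided that it remains correct on the others.

An instance is \emph{slack} if $\nu>0$ and $n\le(1+\nu/2)\tilde n$, so that slightly larger graphs are still admissible. This puts no restriction on the arcs. For slack instances we set $d=1$. For all others, $d$ is the least integer such that at least half of the nodes have fewer than $d$ children; in particular $d=O(1)$ on graphs with $O(n)$ arcs. Hidden constants depend only on $\alpha$, $\epsilon$ and $\nu$.

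\begin{theorem}
\label{thm:main}
There is a correct algorithm whose cost is $O(d\log^2n)\cdot\OPT$ on every scoring instance, and on every gap ranking instance with $\epsilon$-separated targets. For each of the two problems, every correct algorithm has cost $\Omega(\log^2n)\cdot\OPT$ on arbitrarily large such instances with $d=1$.
\end{theorem}
\noindent This follows from Theorems~\ref{thm:char}, \ref{thm:alg} and~\ref{thm:lb} below.

\section{The Cost of an Instance}
\label{sec:cost}

\subsection{Levers and Covers}
An algorithm that makes $s$ queries can overlook about $n/s$ nodes. If these all point to a node of influence $s|\Phi_b|$, they change $\Phi_b$ by a constant fraction. A node of small influence is dangerous too, if deleting a few of its arcs makes its influence large. For a non-target node $x$ and a set $R\subseteq\ch(x)$, let
\[
g_b(x;R)=\alpha\avg(g_b,\ch(x)\setminus R),\qquad\text{so that } g_b(x;\emptyset)=g_b(x).
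\]
\begin{definition}
The pair $(x,R)$ is an \emph{$s$-lever} if $|g_b(x;R)|\ge s|\Phi_b|$ for some $b\in\B$. An \emph{$s$-cover} is a function $w\colon V\to[0,1]$ that equals $1$ on the targets and satisfies $w(\{x\}\cup R)\ge1$ for every $s$-lever $(x,R)$.
\end{definition}
\begin{definition}
Let $\tau(s)$ be the least total weight of an $s$-cover. The \emph{cover number} of the instance is $C=\inf_{s\ge1}\,(s+\tau(s))$.
\end{definition}

\subsection{The Characterization}
Covers play for Monte Carlo algorithms the role that ranking subgraphs play for Las Vegas ones. An algorithm may miss many levers in each execution, but it cannot neglect any single one. Formally:
\begin{lemma}
\label{lem:lever}
There is a constant $c\ge1$ with the following property. If a correct algorithm has cost $T$ on an instance, $cdT\le s\le n$, and $(x,R)$ is an $s$-lever, then the algorithm queries a node of $\{x\}\cup R$ with probability at least $1/6$.
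\end{lemma}
\noindent Conversely, sampling from a cover is enough to verify the answer:
\begin{theorem}
\label{thm:char}
On every instance, $\Omega(C/d)\le\OPT\le O(C)$.
\end{theorem}

\subsection{Three Consequences}
\begin{theorem}
\label{thm:examples}
\leavevmode
\begin{enumerate}
\item Every scoring instance has $C=O(k^{1/3}n^{2/3})$.
\item There are two scoring instances with $k=d=1$, in which the ancestors of the target induce the same subgraph and have the same degrees, such that one has $C=\Omega(n^{2/3})$ and the other has $C=O(n^{1/3})$.
\item There is a graph with $d=1$ and two $\epsilon$-separated nodes such that gap ranking has $C=O(1)$, while scoring either node has $C=\Omega(n^{2/3})$.
\end{enumerate}
\end{theorem}
\noindent With Theorem~\ref{thm:alg}, the first item recovers the bound of~\cite{BPP18} within logarithmic factors and extends it to $k$ targets. The second shows that the cost depends on nodes that contribute nothing to the score. The third shows that on individual graphs ranking can be exponentially easier than scoring.

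\section{One Algorithm for All Instances}
\label{sec:alg}
This section builds CoverRank from a way of bounding the outdegrees of unqueried nodes (Subsection~\ref{sub:deg}), an exploration step that learns a cover (Subsection~\ref{sub:explore}), and a sampling loop (Subsection~\ref{sub:cover}). Let $h=\lceil\log_2(2\tilde n/(1-\alpha))\rceil$, let $L$ be a large constant multiple of $h$, and let $p_j=2^{j-h}$. Note that $np_0\le1$.

\subsection{Certifying Outdegrees}
\label{sub:deg}
Every node $y$ has a \emph{level} $\ell(y)\in\{0,\ldots,h\}$, initially $0$. To \emph{raise} $y$, we increment $\ell(y)$, toss a fresh coin with heads probability $p_{\ell(y)}$, and call $\links(y)$ on heads. The \emph{kernel} $K$ is the set of nodes of level $h$. Since $p_h=1$, all of them have been queried. The targets are raised to level $h$ at the start. The \emph{frontier} consists of the nodes outside $K$ with a child in $K$.

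Let $W_j(x)$ count the heads tossed so far while raising children of $x$ to levels at most $j$. We know this number without querying $x$, because each head reveals the parents of the raised node. For a frontier node $x$ there are two cases.
\begin{itemize}
\item If $W_h(x)\ge2L$, let $j(x)$ be the least $j$ with $W_j(x)\ge2L$, and let $\delta(x)=W_{j(x)}(x)/p_{j(x)}$.
\item Otherwise let $j(x)=h$ and $\delta(x)=|\ch(x)\cap K|$.
\end{itemize}
Let $D(x)$ be the set of children of $x$ of level at least $j(x)$, and let $R(x)=\ch(x)\setminus D(x)$. We call the current state \emph{accurate} if every frontier node $x$ satisfies
\begin{equation}
\label{eq:acc}
\frac{|D(x)|}{3}\le\delta(x)\le8\out(x),\qquad \sum_{y\in R(x)}p_{\ell(y)+1}\le12L+2 .
\end{equation}
\begin{lemma}
\label{lem:coins}
However the nodes to raise are chosen, with probability at least $1-(2nh+1)e^{-L}$ the following holds at all times: the state is accurate, and the total number of heads is at most $L$ plus twice the sum of the heads probabilities of all coins tossed.
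\end{lemma}

\subsection{Learning a Cover}
\label{sub:explore}
Let $f_b$ be the function that vanishes outside $K$ and whose residual $\rho_b$ vanishes on $K$. It is the part of $g_b$ due to walks that stay in the kernel, and it can be computed from the answers received. Let
\[
U_b=\max_{x\text{ in the frontier}}\frac{8\,|f_b(\ch(x))|}{\delta(x)},
\]
with $U_b=0$ if the frontier is empty. On the frontier $\rho_b(x)=\alpha f_b(\ch(x))/\out(x)$, and elsewhere $\rho_b=0$. In an accurate state, therefore, $\|\rho_b\|_\infty\le U_b$.

\begin{algorithm}[ht]
\caption{Explore$(b)$}
\begin{algorithmic}
\State \textbf{if} $U_b=0$ \textbf{then return}
\State $x\gets$ a frontier node attaining $U_b$; call $\links(x)$; $R\gets R(x)$
\State $z\gets$ a uniformly random node of $D(x)$
\While{$z\in K$}
\State with probability $\alpha$, $z\gets$ a random child of $z$ ($\bot$ if none); otherwise $z\gets\bot$
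\EndWhile
\State raise every node of $R$ once
\State raise $x$, and $z$ if $z\ne\bot$, until they reach level $h$
\end{algorithmic}
\end{algorithm}

When $U_b$ is large, $(x,R)$ looks like a lever. If it is one, raising its nodes moves the levels towards every cover. If it is not, the influence seen through the kernel is cancelled by influential nodes outside it, and the random walk finds one of them with constant probability. The algorithm need not know which case holds.

Call an execution of Explore$(b)$ \emph{$s$-productive} if it starts in an accurate state with $U_b\ge96s|\Phi_b|/\alpha$.
\begin{lemma}
\label{lem:progress}
For every $s\ge1$, the number $N_s$ of $s$-productive calls in any adaptively chosen sequence of calls to Explore satisfies $\E[N_s]\le96h\,\tau(s)/(1-\alpha)$.
\end{lemma}

\subsection{CoverRank}
\label{sub:cover}
CoverRank alternates exploration with estimation of the last term of~\eqref{eq:total}. For each $b$ it keeps an upper bound $B_b$ on $|\Phi_b|$, which lets all members of $\B$ share one exploration. If the number of queries ever reaches $2\tilde n$, it switches to the \emph{exhaustive solution}: query all ancestors of the targets and output $g_b(V)/\tilde n$ for each $b$. This has relative error at most $\nu$, and ensures that no execution makes more than $O(n)$ queries.

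\begin{algorithm}[ht]
\caption{CoverRank$(\B,\tilde n,\epsilon)$}
\begin{algorithmic}
\State raise the targets to level $h$; mark each $b\in\B$ as pending and set $B_b\gets\|b\|_\infty$
\For{$m=1,2,4,\ldots$}
\For{$2h$ \emph{phases}}
\State $m$ times, call Explore$(b)$ for a pending $b$ that maximizes $U_b/B_b$
\State among the states in which these calls began, pick one with the least maximum
\State let $f_b,\rho_b,U_b$ refer to that state for the rest of the phase
\State draw $mL$ fresh samples $X$ and call $\links$ on each $X\ne\bot$
\For{each pending $b$}
\State $\hat\mu,\hat\theta\gets$ the sample means of $\rho_b(X)/(1-\alpha)$ and of $|\rho_b(X)|/(1-\alpha)$
\State $F\gets f_b(V)/\tilde n$; \quad $\lambda\gets U_b/((1-\alpha)m)$
\State $\hat\Phi\gets F+\hat\mu$; \quad $\xi\gets\nu|F|+2(\hat\theta\lambda)^{1/2}+6\lambda$
\If{$\xi\le\epsilon(|\hat\Phi|-\xi)$} output $\hat\Phi$ for $b$, which is no longer pending
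\Else{} $B_b\gets\min\{B_b,|\hat\Phi|+\xi\}$
\EndIf
\EndFor
\State \textbf{if} no $b$ is pending \textbf{then halt}
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:alg}
CoverRank succeeds with probability at least $1-1/(3n)$ on every admissible input. If $\nu\kappa\le\epsilon/100$, its cost is $O(\kappa\,\epsilon^{-2}\,C\log^2n)$, where the hidden constant depends only on $\alpha$.
\end{theorem}
\noindent The condition on $\nu$ holds whenever $\kappa\le3/\epsilon$, and always when $n$ is known exactly.

\subsection{The Arc Model}
Replace $\links$ by queries that return the indegree, the outdegree, the $i$-th parent or the $i$-th child of a node, with the lists in arbitrary order. Levels are no longer needed, and the same random walk deals with cancellations.
\begin{theorem}
\label{thm:arc}
In the arc model there is a correct algorithm whose cost, on every slack instance with $\kappa\le3/\epsilon$, is $O(\log^2n)$ times that of any correct algorithm in that model.
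\end{theorem}

\section{The Limits of Instance Optimality}
\label{sec:limits}

\subsection{Both Logarithms Are Necessary}
A tailored algorithm knows where the cover lies, and needs to hit each lever only with constant probability. A general one must first locate the cover, and must then dismiss all the harmless nodes in order to find the one that matters. Each task costs a factor $\log n$, and the two factors multiply.
\begin{theorem}
\label{thm:lb}
For every correct scoring algorithm and every large $n$, there is an $n$-node instance with $k=d=1$ and $\OPT=O(\log n)$ on which the algorithm has cost $\Omega(\log^3n)$. The same holds for gap ranking, with two $\epsilon$-separated targets.
\end{theorem}

\subsection{The Hypotheses Are Necessary}
\label{sub:hyp}
One cannot replace gaps by orders, remove the dependence on $d$, or remove the factor $\kappa$.
\begin{theorem}
\label{thm:limits}
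Let $n$ be large.
\begin{enumerate}
\item Every correct order ranking algorithm has cost $\Omega(\sqrt n)$ on some instance, with $d=1$ and two $\epsilon$-separated targets, that a correct deterministic algorithm solves with $O(1)$ queries.
\item If $\nu=0$, every correct scoring algorithm has cost $\Omega(\sqrt n)$ on some instance with $\OPT=O(1)$.
\item For $1\le\kappa_0\le\sqrt n$, every correct gap ranking algorithm has cost $\Omega(\kappa^2)$ on some instance with $\kappa=\Theta(\kappa_0)$, $d=O(1)$ and $\OPT=O(\kappa)$.
\end{enumerate}
\end{theorem}
\noindent In the first item, the tailored algorithm wins because it knows a short proof that the winner's score is large. For two targets this is its only advantage:
\begin{theorem}
\label{thm:order}
There is a correct order ranking algorithm for two targets whose cost, whenever $P(u)\ge(1+\epsilon)P(v)$, is $O(d\log^2n)\cdot(\OPT_{\mathrm{order}}+\OPT_u)$. Here $\OPT_{\mathrm{order}}$ and $\OPT_u$ are the optimal costs, on that graph, of ordering $u,v$ and of scoring $u$.
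\end{theorem}

\section{Conclusions}
In the link server model with jumps, the Monte Carlo cost of PageRank scores and gaps is a fractional covering number, and not knowing the graph multiplies it by $\Theta(\log^2n)$.

For those who query real graphs, the analysis suggests two departures from backward crawling. It pays to query the common children of suspicious ancestors, even when they have no path to a target. And two nodes should be compared by estimating the difference of their scores directly, which can be far cheaper than estimating either score.

On the theoretical side, three questions remain. We do not know whether the same query bound can be met in time nearly linear in the size of the answers. We have not determined the best ratio for algorithms with no information about $n$. Finally, it would be interesting to find the analogue of the cover number for Personalized PageRank.

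\appendix
\section{Appendix}
We drop the subscript $b$ when it is fixed. Primes and numerical subscripts on $P$, $g$ and $\Phi$ refer to the graph with the same mark.

\subsection{Proof of Lemma~\ref{lem:lever}}
\begin{proof}
We use only one consequence of correctness:
\begin{quote}
$(*)$ if $G'$ is admissible and $|\Phi'_b|>18|\Phi_b|$ for some $b\in\B$, then the outputs on $G$ and $G'$ have total variation distance at least $1/3$.
\end{quote}
Let $q(y)$ be the probability that $y$ is queried on $G$, so that $\sum_yq(y)\le T$. Let $b$ witness the lever and let $r=s|\Phi|$. If $|g(x)|\ge r$, replace $R$ by $\emptyset$, which only strengthens the claim. Put $c_1=300/(\alpha(1-\alpha))$ and $M=\lceil c_1dn/s\rceil\le2c_1dn/s$. For $c$ large enough, $M\le n/(12T)$, and on slack instances also $M\le\nu n/4$.

Obtain $G_1$ from $G$ by deleting the arcs from $x$ to $R$, and choose a set $Y$ of $M$ nodes as follows.
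\begin{itemize}
\item On a slack instance, $Y$ consists of new isolated nodes added to $G_1$, with IDs such that $q(Y)\le1/12$.
\item Otherwise, $Y$ consists of the $M$ nodes of least $q$ among those with fewer than $d$ children in $G$. Then $q(Y)\le2MT/n\le1/6$, so $Y$ contains no target.
\end{itemize}
In both cases $G_1$ is admissible and has at most $2n$ nodes. The residual of $g$ in $G_1$ (with $g=0$ on new nodes) is $g(x;R)-g(x)$ at $x$ and zero elsewhere. By~\eqref{eq:point}, $g_1(x)=g(x)+\beta\,(g(x;R)-g(x))$ for some $\beta\ge1$. Either $R=\emptyset$ or $|g(x)|<r\le|g(x;R)|$, and in both cases $|g_1(x)|\ge r$.

For $y\in Y$, let $a(y)$ be the average of $g_1$ over the children of $y$ in $G_1$, so that $g_1(y)=\alpha a(y)$. Toggling an arc $(y,z)$, that is, adding it if absent and deleting it if present, changes this average by at least $|g_1(z)-a(y)|/d$ in absolute value. Now either $|g_1(x)-a(y)|\ge r/2$, or $|a(y)|\ge r/2$ and hence $|g_1(y)-a(y)|\ge(1-\alpha)r/2$. So toggling one of $(y,x)$ and $(y,y)$ changes the average by at least $(1-\alpha)r/(2d)$. For at least $M/2$ nodes of $Y$ these changes have the same sign. Apply those toggles to obtain $G_2$. Using~\eqref{eq:total} in $G_2$ with $f=g_1$, and $P_2(y)\ge(1-\alpha)/(2n)$, we get
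\[
|\Phi_2-\Phi_1|\ge\frac M2\cdot\frac1{2n}\cdot\frac{\alpha(1-\alpha)r}{2d}>36|\Phi| .
\]
Thus $(*)$ applies to some $G'\in\{G_1,G_2\}$.

Couple the executions on $G$ and $G'$. They agree until a node of $\{x\}\cup R\cup Y$ is queried or a jump in $G'$ lands on a new node. The latter can happen only on slack instances, with probability at most $MT/n\le1/12$. So $Y$ accounts for probability at most $1/6$, and $\{x\}\cup R$ must account for at least $1/6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
\begin{proof}
Let a correct algorithm have cost $T$, and let $s=cdT$. If $s>n$ then $C\le1+n\le2s$. Otherwise Lemma~\ref{lem:lever} shows that $\min\{1,6q\}$ is an $s$-cover, so $C\le s+6T$. This proves the lower bound.

For the upper bound, take $s$ and an $s$-cover $w$ with $s+w(V)\le2C$, and a large constant $c_2$. The tailored algorithm queries the targets, and queries each $x\in V$ independently with probability $\min\{1,2w(x)+c_2s/n\}$. It also draws and queries $\lceil c_2s\rceil$ samples. If its input and all answers agree with the instance, it outputs the values $\Phi_b$ of $G$. Otherwise it runs the exhaustive solution. Its cost on $G$ is $O(C)$.

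Let $G'$ be admissible, with a set $V'$ of $n'$ nodes. Let $\Delta$ be the set of IDs on which $\links$ answers differently in $G$ and $G'$. It contains the nodes that belong to only one graph, and both ends of every arc that belongs to only one graph. The algorithm detects a difference with probability at least $1-e^{-2}>2/3$ unless
\[
w(\Delta\cap V)<1,\qquad|\Delta\cap V|<\frac{2n}{c_2s},\qquad P'(\Delta\cap V')<\frac2{c_2s}.
\]
Assume these inequalities, so that $\Delta$ contains no target. Fix $b$ and let $r=s|\Phi|$. Since $w$ is a cover, $|g(x;R)|<r$ whenever $\{x\}\cup R\subseteq\Delta\cap V$. In particular $|g|<r$ on $\Delta\cap V$.

Let $f=g$ on $V\cap V'$ and $f=0$ on $V'\setminus V$, and let $\rho$ be the residual of $f$ in $G'$. It vanishes outside $\Delta$. If $x\in\Delta\cap V'$, then the children that $x$ has gained lie in $\Delta$, and so does the set $R$ of children it has lost. The children it has kept, if any, have average $g(x;R)/\alpha$. Hence $|\rho(x)|<2r$. By~\eqref{eq:total},
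\[
\Big|\Phi'-\frac n{n'}\Phi\Big|\le\frac{r\,|V\setminus V'|}{n'}+\frac{2r\,P'(\Delta\cap V')}{1-\alpha}=O(|\Phi|/c_2).
\]
Since $|n/n'-1|\le\nu$, a large $c_2$ gives $|\Phi'-\Phi|\le\epsilon|\Phi|/2\le\epsilon|\Phi'|$. So the stored values are valid for $G'$ too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples}}
\begin{proof}
1. Let $1\le s\le n$ and give every node weight $s/n$. This covers the levers with $|R|\ge n/s$. Since $g_b\ge0$, a lever for $b$ with $|R|<n/s$ has $g_b(x)\ge g_b(x;R)/(1+|R|)\ge s^2\Phi_b/(2n)$. As $g_b(V)=n\Phi_b$, at most $2n^2/s^2$ nodes per target satisfy this. Giving them and the targets weight $1$ shows that $\tau(s)\le k+s+2kn^2/s^2$. Take $s=k^{1/3}n^{2/3}$.

2. Here and in item 3 we ignore rounding and pad with isolated nodes. A childless target has $n^{2/3}$ parents, each with $D=n^{1/3}/4$ further children, which are childless. Its score is $\Theta(n^{-2/3})$. In the first instance these children are private to each parent. Each parent then forms, with its private children, an $s$-lever for all $s$ up to some $\Omega(n^{2/3})$. These levers are disjoint, so $C=\Omega(n^{2/3})$. In the second instance all parents share the same $D$ children. Give these weight $2/D$. A pair $(x,R)$ of weight below $1$ has $g(x;R)\le2/D$, so this is an $s$-cover for some $s=O(n^{1/3})$.

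3. Take the first instance, call its target $v$, and let all parents of $v$ also point to a new childless node $u$. Add $n/4$ nodes, each pointing to $u$ and to the same $D'=\gamma n^{2/3}$ childless nodes. For a small constant $\gamma$ the targets are $\epsilon$-separated, and both scores and their gap are $\Theta(n^{-2/3})$. The levers of item 2 give $C=\Omega(n^{2/3})$ for either score. For the gap, give weight $1$ to $u$ and $v$ and weight $2/D'$ to the $D'$ nodes. Let $(x,R)$ have weight below $1$. If $x$ is a common parent then $u,v\notin R$ and $g(x;R)=0$. For any other $x$, $|g(x;R)|\le2/D'$. So this is an $O(1)$-cover of weight $4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coins}}
\begin{proof}
If $\chi$ indicates heads for a coin of probability $p$, then $\E e^{\chi-2p}\le1$ and $\E e^{p/2-\chi}\le1$. Consider any adaptively chosen sequence of coins, with $W$ heads and total probability $\mu$ so far. Then $e^{W-2\mu}$ and $e^{\mu/2-W}$ are nonnegative supermartingales. By the maximal inequality, each of
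\[
W\le2\mu+L,\qquad \mu\le2W+2L
\]
holds at all times, except with probability $e^{-L}$. Apply the first to the sequence of all coins. Apply both, for each $x$ and $j$, to the coins counted by $W_j(x)$, and call their total probability $\mu_j(x)$.

Assume all these inequalities, and let $x$ be a frontier node and $j=j(x)$. If $W_h(x)<2L$ then $\delta(x)=|D(x)|\le\out(x)$. Otherwise $W_j(x)\ge2L$, and so
\[
W_j(x)\le4\mu_j(x)\le8p_j\out(x),\qquad p_j|D(x)|\le\mu_j(x)\le3W_j(x).
\]
This gives the bounds on $\delta(x)$. In both cases $W_{j-1}(x)<2L$, so $\mu_{j-1}(x)\le6L$. A node $y\in R(x)$ either has level $0$ or has contributed $p_{\ell(y)}$ to $\mu_{j-1}(x)$. Hence $\sum_{y\in R(x)}p_{\ell(y)+1}\le2(np_0+6L)\le12L+2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:progress}}
\begin{proof}
Let $w$ be an optimal $s$-cover and let $\Psi=\sum_yw(y)\ell(y)$. This potential never decreases and never exceeds $h\tau(s)$. It suffices to show that, given the past, an $s$-productive call increases $\Psi$ by at least $1$ with probability at least $(1-\alpha)/96$.

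Write $U=U_b$ and $D=D(x)$. All children of $x$ in $K$ belong to $D$, so~\eqref{eq:acc} gives
\[
|\avg(f,D)|=\frac{|f(\ch(x))|}{|D|}\ge\frac U{24}.
\]
If $|\avg(g,D)|\ge U/48$, then $|g(x;R)|\ge\alpha U/48\ge s|\Phi|$, and $(x,R)$ is an $s$-lever. Every node of $\{x\}\cup R$ has level below $h$ and is raised, so $\Psi$ grows by at least $w(\{x\}\cup R)\ge1$.

Otherwise $|\avg(g-f,D)|\ge U/48$. We have $g-f=\alpha A(g-f)$ on $K$ and $g-f=g$ outside $K$. Hence the final node $z$ of the walk satisfies $\E[g(z)]=\avg(g-f,D)$, and so $\E|g(z)|\ge U/48$. By~\eqref{eq:point}, $|g|\le U/(1-\alpha)$ outside $K$. It follows that
\[
\Pr\big[\,|g(z)|\ge U/96\,\big]\ge(1-\alpha)/96 .
\]
On this event $(z,\emptyset)$ is an $s$-lever, so $w(z)=1$, and raising $z$ increases $\Psi$ by at least $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}
\begin{proof}
\emph{One estimate.} Fix a phase and a pending $b$, condition on the past, and suppose the chosen state is accurate. Let $Y=\rho_b(X)/(1-\alpha)$, $\mu=\E Y$ and $\theta=\E|Y|$. Then $|Y|\le m\lambda$, and $\Phi_b=f_b(V)/n+\mu$ by~\eqref{eq:total}. For a fixed kernel, $f_b$ and $\rho_b$ are linear in $b$ with nonnegative coefficients, so $|f_b|\le f_{|b|}$ and $|\rho_b|\le\rho_{|b|}$. Applying~\eqref{eq:total} to $|b|$ thus gives $\theta\le\Phi_{|b|}$ and $|F|\le2\Phi_{|b|}$.

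Since $\E Y^2\le m\lambda\theta$, Bernstein's inequality for $mL$ samples shows that, except with probability $4e^{-L}$,
\[
|\hat\mu-\mu|,\ |\hat\theta-\theta|\ \le\ \sqrt{2\theta\lambda}+2\lambda\ \le\ \theta/2+3\lambda .
\]
In that case $\theta\le2\hat\theta+6\lambda$ and $\hat\theta\le3\theta/2+3\lambda$. Together with $|F-f_b(V)/n|\le\nu|F|$, these yield
\begin{equation}
\label{eq:radius}
|\hat\Phi-\Phi_b|\ \le\ \xi\ \le\ 2\nu\Phi_{|b|}+3\sqrt{\Phi_{|b|}\lambda}+10\lambda .
\end{equation}
Walk lengths are geometric, so the samples of the phase take $O(mL)$ queries, except with probability $e^{-L}$.

\emph{Correctness.} The cap on queries allows only $O(h^2)$ phases. Let $\mathcal G$ be the event that the conclusion of Lemma~\ref{lem:coins} holds, and that the bounds above hold for every phase and every pending $b$. It fails with probability $O(nh+k^2h^2)e^{-L}\le1/(3n)$. On $\mathcal G$ we always have $B_b\ge|\Phi_b|$, and every output of the loop has error at most $\xi\le\epsilon(|\hat\Phi|-\xi)\le\epsilon|\Phi_b|$.

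\emph{Cost.} We may assume $\kappa\le n$, since the cost is always $O(n)$. Fix $s\ge1$, let $m_1=10^6\kappa s/(\alpha(1-\alpha)\epsilon^2)$, and assume $\mathcal G$. Consider the first value $m\ge\max\{m_1,N_s/h\}$. Of its $2h$ phases, at most $h$ consist entirely of $s$-productive calls. In each of the others, some call began with $U_b<96s|\Phi_b|/\alpha\le96sB_b/\alpha$ for the maximizing $b$. The chosen state therefore has $U_b<96sB_b/\alpha$ for every pending $b$, whence $\lambda\le\epsilon^2B_b/(10^4\kappa)$. Since $\Phi_{|b|}\le\kappa B_b$, inequality~\eqref{eq:radius} gives $\xi\le\epsilon B_b/10$. If $b$ remains pending, then
\[
|\hat\Phi|+\xi<\xi/\epsilon+2\xi\le2\xi/\epsilon\le B_b/5,
\]
so $B_b$ drops by a factor $5$. This cannot happen $h$ times, because
\[
B_b\ge|\Phi_b|\ge\frac{(1-\alpha)\|b\|_\infty}{n\kappa}\ge4^{-h}\|b\|_\infty .
\]
Hence the algorithm never goes beyond this value of $m$.

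By~\eqref{eq:acc}, a call to Explore tosses coins of total probability at most $12L+6$, and it makes one further query. By Lemma~\ref{lem:coins}, the total number of queries on $\mathcal G$ is thus $O(k+mhL)=O(k+(m_1h+N_s)L)$. The complement of $\mathcal G$ adds $O(1)$ in expectation. By Lemma~\ref{lem:progress} and $k\le\tau(s)$, the cost is $O((\kappa\epsilon^{-2}s+\tau(s))\log^2n)$. This holds for every $s\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arc}}
\begin{proof}
Call $x$ \emph{heavy} if $|g_b(x)|\ge s|\Phi_b|$ for some $b$. Let $\vol(s)$ be the number of heavy nodes plus the number of arcs entering them.

\emph{Upper bound.} Start with $K=\emptyset$. To \emph{advance} a node outside $K$, query its degrees, and read its next unread parent and that parent's outdegree; if no parent is left, put the node in $K$. Now $f_b$ and $\rho_b$ are known exactly, and we set $U_b=\|\rho_b\|_\infty$. Explore$(b)$ takes a node $x\notin K$ attaining $U_b$, runs the same walk from a random child of $x$ to obtain $z$ (with $z=\bot$ if $x$ is childless), and advances $x$ and $z$.

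We have $\rho(x)=g(x)-\alpha\E[g(z)]$, so either $|g(x)|\ge U_b/2$ or $\E|g(z)|\ge U_b/2$. As in Lemma~\ref{lem:progress}, a call with $U_b\ge96s|\Phi_b|/\alpha$ advances a heavy node with probability at least $(1-\alpha)/4$. Heavy nodes can be advanced only $\vol(s)$ times, so $\E[N_s]=O(\vol(s))$. Each call makes $O(L)$ queries, except with probability $e^{-L}$. The proof of Theorem~\ref{thm:alg} now gives correctness and cost $O(k+(s+\vol(s))\log^2n)$ for every $s\ge1$.

\emph{Lower bound.} Let a correct algorithm have cost $T\ge k$, and let $s$ be a large constant multiple of $T$. We may assume $s\le n$, since our cost is always $O(n)$. Let $(y,x)$ be an arc with $|g_b(x)|\ge s|\Phi_b|$. Obtain $G_1$ by subdividing this arc with a new node $x'$, keeping all list positions, and adding the isolated nodes $Y$ of Lemma~\ref{lem:lever}. Extend $g$ by $g(x')=\alpha g(x)$. Its residual in $G_1$ is $-\alpha(1-\alpha)g(x)/\out(y)$ at $y$ and zero elsewhere. By~\eqref{eq:point}, $|g_1(x)-g(x)|\le\alpha|g(x)|$, so $|g_1(x')|\ge\alpha(1-\alpha)s|\Phi|$.

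Continue as in Lemma~\ref{lem:lever}, with $x'$ in place of $x$ and with $c_1$ divided by $\alpha(1-\alpha)$. The only answers about old nodes that change are the two list entries of $(y,x)$. So this arc is read with probability at least $1/6$, and at most $6T$ arcs enter heavy nodes. A heavy node that is not a target has a heavy child, and so is the tail of one of these arcs. Hence $s+\vol(s)\le s+k+12T=O(T)$.
\end{proof}

\subsection{Finding a zero row}
\begin{lemma}
\label{lem:row}
Let $N=\lceil n^{1/4}\rceil$, $J=\lfloor\frac12\log_2N\rfloor$, $H\le n$ and $N\le N'\le n$. Fill $H$ matrices of size $N\times N'$ with independent fair bits, and then set to zero one of the $HN$ rows, chosen uniformly. An algorithm that reads at most $HJ/100$ rows and columns in total reads that row with probability at most $1/100+o(1)$.
\end{lemma}
\begin{proof}
Fix the algorithm's coins. Let $\mathcal D_0$ be the distribution in which no row is zeroed, and $\mathcal D_c$ the one in which the zeroed row lies in matrix $c$. For a given $c$, stop the algorithm if it attempts more than $J$ reads in matrix $c$. Let $E_c$ be the event that it is stopped or reads an all-zero row. Under $\mathcal D_c$, success implies $E_c$. Under $\mathcal D_0$, the average over $c$ of the probability of $E_c$ is at most $1/100+HN2^{-N}$. It remains to show that the stopped transcripts under $\mathcal D_0$ and $\mathcal D_c$ have total variation distance $o(1)$.

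Take a transcript that reads $j\le J$ columns of matrix $c$, and suppose $z$ rows vanish on these columns. At least $z-J$ of these rows are unread. Given that a particular one of them is the zeroed row, the transcript is $2^j$ times as likely as under $\mathcal D_0$. So the likelihood ratio of $\mathcal D_c$ to $\mathcal D_0$ is at least $(z-J)2^j/N$.

There are at most $n^{J+1}$ sets of at most $J$ columns, and $N2^{-j}\ge\sqrt N$. By a Chernoff bound, under $\mathcal D_0$ all these sets have $z\ge(1-N^{-1/8})N2^{-j}$, except with probability $n^{J+1}e^{-N^{1/4}/2}=o(1)$. The likelihood ratio is therefore at least $1-o(1)$ with $\mathcal D_0$-probability $1-o(1)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}
\begin{proof}
\emph{The graph.} Let $N$ and $J$ be as in Lemma~\ref{lem:row}. Let $H=\lfloor\gamma\log_2n\rfloor$, where the constant $\gamma>0$ is so small that $2^H\le n^{1/10}$ and $\alpha^{2H}\ge n^{-1/10}$. Take a complete binary tree of depth $H$, which serves only as an index set, and $H$ colours.

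Each leaf has $N$ childless \emph{column} nodes of each colour. Each tree vertex $\omega$ has $N$ \emph{stations}. A station $\sigma$ consists of a \emph{head} node $a_\sigma$ and of $N$ \emph{row} nodes of each colour, all pointing to $a_\sigma$. One uniformly random row $t_\sigma$ of the station has no other child. Each of the other, \emph{ordinary}, rows points independently with probability $1/2$ to each column of its colour below $\omega$.

Choose a uniformly random path $\omega_0,\ldots,\omega_H$ from the root to a leaf. Let $\sigma_0$ be a fixed station of the root, and for $i\ge1$ let $\sigma_i$ be a uniformly random station of $\omega_i$. Write $a_i=a_{\sigma_i}$ and $t_i=t_{\sigma_i}$, and add the \emph{hidden arcs} $a_{i+1}\to t_i$ for $0\le i<H$. The target is $a_0$, so the graph contains the chain
\[
a_H\to t_{H-1}\to a_{H-1}\to\cdots\to t_0\to a_0 .
\]
So far we have used $o(n)$ nodes. Add $\lfloor n/4\rfloor$ \emph{ballast} nodes, each pointing to $a_0$ and to the same $N$ new childless nodes, and pad with isolated nodes. The node set is fixed, and $d=1$. With probability $1-o(1)$, every ordinary row has at least $N/3$ children at each leaf below it. We call such graphs \emph{typical}.

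\emph{The cover number.} In a typical graph, $g$ is nonzero only on the ballast and on the stations $\sigma_i$. The ballast contributes $\Theta(1/N)$ to $\Phi$ and the stations contribute $O(H^2/n)$, so $\Phi=\Theta(1/N)$. Give weight $1$ to all $a_i$ and $t_i$. Give weight $6/N$ to the columns of $\omega_H$ and to the $N$ nodes shared by the ballast. Suppose $(x,R)$ has weight below $1$ and $g(x;R)\ne0$. Then $x$ is a ballast node or an ordinary row, and it has at least $N/6$ children outside $R$, only one of which has nonzero influence. So $g(x;R)\le6/N$, and we have an $O(1)$-cover of weight $O(H)$. By Theorem~\ref{thm:char}, $\OPT=O(\log n)$.

\emph{The algorithm must reach $a_H$.} Let $T$ be the largest cost of the algorithm on a typical graph. We may assume $T\le\log^3n$. Since $g(a_H)=(1-\alpha)\alpha^{2H}$, the pair $(a_H,\emptyset)$ is an $n^{1/10}$-lever for large $n$. By Lemma~\ref{lem:lever} and Markov's inequality, on each typical graph $a_H$ is among the first $Q=\lceil30T\rceil$ queries with probability at least $1/6-1/30$. Stop the algorithm after $Q$ queries.

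Consider an ideal experiment that proceeds in rounds $0,\ldots,H$. In round $j$, queries are answered as if only the hidden arcs into $t_0,\ldots,t_{j-1}$ existed. The one exception, for $j<H$, is a query to $t_j$: it also reveals the arc from $a_{j+1}$, and it ends the round. Given the answers that precede a query in round $j$, and given $\sigma_0,\ldots,\sigma_j$, the rest of the path and its stations are still uniformly distributed. So that query falls in one of $\sigma_{j+1},\ldots,\sigma_H$ with probability at most $1/N$. Until this happens, the ideal and real executions coincide, and $a_H$ can be queried only in round $H$. Hence the ideal experiment reaches round $H$ with probability at least $2/15-Q/N-o(1)\ge1/10$.

\emph{Counting queries.} In the ideal experiment, for $i<H$, let $X_i$ count the queries made in rounds $0,\ldots,i$ to rows of $\sigma_i$ or to columns below $\omega_i$. A query made in round $j\le i$ is counted by $X_i$ with probability at most $2^{j-i}$. Therefore
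\[
\sum_{i<H}\E[X_i]\le2Q .
\]
Now fix $\sigma_0,\ldots,\sigma_H$ and the random choices of all stations other than $\sigma_i$. Until round $i$ ends, only the queries counted by $X_i$ depend on the choices made at $\sigma_i$. Each of them reads one row or one column of the $H$ incidence matrices of that station. The round ends only if the zeroed row $t_i$ is read. By Lemma~\ref{lem:row}, the probability that round $i$ ends with $X_i\le HJ/100$ is at most $1/50$. Thus $\E[X_i]\ge(\frac1{10}-\frac1{50})HJ/100$. Summing over $i$ gives $Q=\Omega(H^2J)$, that is, $T=\Omega(\log^3n)$.

For gap ranking, use an isolated node as the second target. This changes $\Phi$ by $O(1/n)$ and leaves the argument intact.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}
\begin{proof}
1. Write $Z(x)=nP(x)/(1-\alpha)$ and $N=\lfloor\sqrt n/2\rfloor$. In $G_0$, the childless node $u$ has parents $y_1,\ldots,y_N$, each with $N$ further private children. The childless node $v$ has $\lceil2/\alpha\rceil$ parents with no other arcs. All remaining nodes are isolated. Then $Z(u)<2$ and $3\le Z(v)<4$. Obtain $G_i$ by reversing $\lceil5/\alpha^2\rceil$ of the arcs from $y_i$ to its private children, and deleting the others. In $G_i$ we have $Z(u)\ge6$.

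Querying $u$, $v$, $y_i$ and the parents of $v$ and $y_i$ proves that $Z(u)\ge6$ and $Z(v)<4$, whatever the rest of the graph. A deterministic algorithm can try these $O(1)$ queries before resorting to the exhaustive solution.

Now let a correct algorithm have cost at most $T$ on each $G_i$ with $i\ge1$. On $G_i$ it ranks $u$ first within $10T$ queries with probability at least $2/3-1/10$. On $G_0$ it does so with probability at most $1/3$. So on $G_0$ its first $10T$ queries include $y_i$ or one of its private children with probability at least $1/5$. These $N$ sets are disjoint, whence $10T\ge N/5$.

2. Let $N=\lfloor\sqrt n\rfloor$. In $G_0$ the target $t$ has a set $Y$ of parents $y_1,\ldots,y_N$ and a set $Z$ of children $z_1,\ldots,z_N$. There is a set $X$ of $\lceil4N/\alpha^2\rceil$ isolated nodes, and the remaining nodes form a complete directed graph $Q$. In $G_i$ all nodes of $X$ point to $z_i$. In $\tilde G_i$ they all point to $y_i$, which more than triples $P(t)$.

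Suppose a correct algorithm has cost at most $T\le\gamma\sqrt n$ on every $G_i$, for every choice of IDs. Run it on $G_0$ for $10T$ queries. We can choose the IDs of $X$, and an index $i$, so that it jumps into $X$ or queries $X\cup\{y_i,z_i\}$ with probability $O(\gamma)$. Outside this event it behaves identically on $G_i$ and $\tilde G_i$. It therefore fails on $\tilde G_i$ with probability at least $2/3-1/10-O(\gamma)$, a contradiction for small $\gamma$.

The algorithm tailored to $G_i$ queries $t$, $z_i$, and $\lceil2/\eta\rceil$ random nodes from each of $X,Y,Z,Q$, for a small constant $\eta$. It outputs $P(t)$ if all answers match $G_i$, and runs the exhaustive solution otherwise. On an $n$-node graph $G'$ it sees a mismatch with probability at least $2/3$, unless the answers are unchanged at $t$, at $z_i$, and at all but a fraction $\eta$ of each set. In that case $G'$ has the same nodes as $G_i$, and every node of $Q$ keeps at least $n/2$ children. Let $W$ be the set of changed nodes outside $Q$, so $|W|=O(\eta N)$. Arcs enter $W$ only from $W$, $t$ and $Q$, and the unchanged nodes of $Y$ keep their scores. Hence
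\[
P'(W)\le\frac{|W|}n+\alpha\Big(P'(W)+\eta P'(t)+\frac{2|W|}n\Big),\qquad|P'(t)-P(t)|\le P'(W)+\frac{|W|}n .
\]
Since $P(t)=\Theta(N/n)$, these give $|P'(t)-P(t)|=O(\eta)(P(t)+P'(t))$. For small $\eta$ the output is valid, so $\OPT=O(1)$.

3. For $i\le m=\lfloor(n-2)/3\rfloor$, take arcs $u_i\to u$ and $v_i\to v$, and a node that points to either $u_i$ or $v_i$. Suppose the first choice is made $\Delta$ more times than the second. Then the gap is $(1-\alpha)\alpha^2\Delta/n$, and $\kappa=\Theta(m/|\Delta|)$. Since $|g|\le1$, there are no $s$-levers for $s>1/|\Phi|$, so $\OPT=O(\kappa)$. Each query reveals at most one of the $m$ choices. By the standard lower bound for approximate majority, finding the sign of $\Delta$ takes $\Omega((m/\Delta)^2)$ queries when $|\Delta|\ge\sqrt m$. Choose such a $|\Delta|$ of order $m/\kappa_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}
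\begin{proof}
Run CoverRank with accuracy $\epsilon/10$ on $\B=\{2\cdot\one_u+\one_v,\ \one_u+2\cdot\one_v\}$, and rank $u$ first if the first estimate is the larger. If $P(u)\ge(1+\epsilon)P(v)$, the true values have ratio at least $1+\epsilon/4$, so the answer is right. The opposite case is symmetric. Here $\kappa=1$, and by Theorem~\ref{thm:alg} the cost is $O(C\log^2n)$, where $C$ is the cover number for $\B$.

Now run any correct order ranking algorithm together with any correct scoring algorithm for $u$, and output both results. If $\Phi'_b>18\Phi_b$ for some $b\in\B$, then $\max\{P'(u),P'(v)\}>6P(u)$. So either $P'(u)>3P(u)$, and no score estimate is valid for both graphs, or $P'(v)>2P'(u)$, and no order is valid for both. The combined algorithm thus has property $(*)$. The proofs of Lemma~\ref{lem:lever} and of the lower bound in Theorem~\ref{thm:char} then give $C=O(d\,(\OPT_{\mathrm{order}}+\OPT_u))$.
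\end{proof}

\end{document}
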